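\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\bv}[1]{[\![#1]\!]}

\title[Pointwise-definable end extensions]{Every countable model of $\IS_1$ or Kripke--Platek set theory has a pointwise-definable end extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins proved that every countable model of $\PA$ or $\ZF$ has a pointwise-definable end extension. I prove this for $\IS_n$, $n\geq1$, with optimal bounds on the elementarity and on the complexity of the definitions, and for Kripke--Platek set theory $\KP$. Indeed, for any c.e.\ extension $T$ of $\KP$, every ordinal is definable in the generic end extension satisfying $T$. With the axiom of choice, full pointwise definability can be achieved while preserving any c.e.\ theory of bounded quantifier complexity. In particular, every countable model of $\ZFC$, whether or not it satisfies $V=\HOD$, has for each $m$ a pointwise-definable $\Sigma_m$-elementary end extension satisfying $\KP$. Counterexamples show that the hypotheses are needed. One of them shows that the Barwise extension theorem is false for $\KP$.
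\end{abstract}

\maketitle

\section{Introduction}

A structure is \emph{pointwise definable} when each of its elements is the unique solution of some formula without parameters. Such models of set theory are the standard reply to the math tea argument, which infers from the countability of the language that some real must be undefinable \cite{HLR}. A \emph{Paris model} is a model of set theory in which every ordinal is definable without parameters. Paris \cite{Paris} showed that every consistent extension of $\ZF$ has one.

One can also seek these models as extensions of a given model. Every countable model of $\ZFC$ has a pointwise-definable class forcing extension \cite{Enayat,HLR}. Improving results of Barwise \cite{Barwise71} and of Suzuki and Wilmers \cite{SW} on $\omega$-standard models, Hamkins \cite{Hamkins} proved that every countable model of $\PA$ or of $\ZFC+V=\HOD$ has a pointwise-definable $\Sigma_m$-elementary end extension satisfying the same theory. For arbitrary c.e.\ extensions of $\ZFC$ he obtained Paris models. He also showed that every countable model of $\ZF$ has a pointwise-definable end extension satisfying any c.e.\ extension of $\ZFC+V=\HOD$ that holds in one of its inner models.

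Hamkins preserves each definition, once made, by taking the later extensions in a tower to be more and more elementary. The method therefore depends on the whole collection scheme, and it passes from ordinals to arbitrary sets by means of $V=\HOD$. My aim is to remove both assumptions.

Let me fix terminology. An \emph{end extension} of a model of set theory adds no members to old sets, and it is \emph{covering} if one of its sets has all the old sets as members. In arithmetic, read $<$ for membership. As in \cite{Barwise75}, the theory $\KP$ consists of extensionality, pairing, union, $\Delta_0$-separation, $\Delta_0$-collection and the full foundation scheme. It includes neither power set nor the axiom of infinity, $\Inf$. Let $\KP_m$ be $\KP$ with $\Sigma_{m+1}$-collection, so that $\KP_0$ is just $\KP$. The axiom $\AC$ says that every set is bijective with an ordinal. The theory $\ZF^-$ is $\ZF$ without power set, formulated with collection.

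Here is the result for arithmetic.

\begin{maintheorem}\label{main1}
Let $m$ be a natural number.
\begin{enumerate}
\item Every countable model of $\IS_{m+1}$ has a $\Sigma_m$-elementary end extension satisfying $\IS_{m+1}$ in which every element is $\Sigma_{m+2}$-definable without parameters.
\item Neither the level $m$ of elementarity nor the level $m+2$ of the definitions can be improved. Some countable model of $\BS_{m+1}+\exp$ has no pointwise-definable end extension satisfying $\BS_{m+1}+\exp$.
\item If $M$ is a countable model of a c.e.\ theory $T\supseteq\PA$, then comeager many of its countable $\Sigma_m$-elementary end extensions satisfying $T$ are pointwise definable.
\end{enumerate}
\end{maintheorem}

Here is the result for set theory.

\begin{maintheorem}\label{main2}\
\begin{enumerate}
\item Every countable model of $\KP$ has a pointwise-definable end extension satisfying $\KP+\AC$.
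\item Every countable model of a c.e.\ theory $T\supseteq\KP_m$ has a $\Sigma_m$-elementary end extension to a Paris model of $T$. Indeed, comeager many of its countable $\Sigma_m$-elementary end extensions satisfying $T$ are Paris models.
\item If moreover $T$ is axiomatized by $\KP+\AC$ and a c.e.\ set of $\Sigma_n$ sentences, for some $n$, then every countable model of $T$ has a pointwise-definable $\Sigma_m$-elementary end extension satisfying $T$.
\item Every countable model of $\ZF^-$ has a pointwise-definable end extension satisfying $\ZF^-+V=L$. But some countable model of $\KP$ has no end extension satisfying $\KP+V=L$.
\end{enumerate}
\end{maintheorem}

The extensions can all be taken to be covering. A Paris model with a parameter-free definable map from its ordinals onto its universe is pointwise definable. So Main Theorems \ref{main1}(3) and \ref{main2}(2), together with Theorem \ref{resurrection} on inner models, contain Hamkins's results.

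By Main Theorem \ref{main2}(3), \emph{every} countable model of $\ZFC$ has a pointwise-definable $\Sigma_m$-elementary end extension satisfying $\KP$ and any prescribed finite part of $\ZFC$. For $m\geq2$, one cannot ask for all of $\ZFC$ unless the original model satisfies $V=\HOD$ \cite{Hamkins}.

Two other results are close to these. Proper $\Sigma_m$-elementary end extensions satisfying $T$, with no definability requirement, are due to Barwise \cite[Appendix]{Barwise75} for $m=0$ and to Ressayre and McKenzie in general; see \cite{McKenzie}. Glazer and Meadows \cite{GM} recently proved that every consistent quantifier-bounded extension of $\KP$ with choice has \emph{some} model with a definable surjection from $\omega$ onto the universe. The proof of statement (3) finds such a model end extending any given countable model with infinity.

In place of the tower, I use a self-referential definition that can be made to name any desired ordinal while one given assertion, of arbitrary complexity, remains true. It descends from the flexible formulas of Mostowski and Kripke \cite{Mostowski,Kripke}, and from the universal sequences of \cite{Woodin,HWoodin,HWilliams}, where the distinction between standard and nonstandard ranks plays a similar part.

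\section{Review of provability for end extensions}\label{provability}

I need a completeness theorem whose provability relation is definable in the model being extended. It is a form of Barwise's theorem for admissible covers \cite{Barwise75,McKenzie}, and I include a direct proof.

Fix $m$. The \emph{base theory} is $\KP_m$ or $\IS_{m+1}$, and $T$ is a c.e.\ extension of it. I use set-theoretic notation. In arithmetic, ordinals are numbers, sets are coded in binary, and $\in$ and $\subseteq$ are read as $<$ and $\leq$ in the sentences being derived and in rule (iv).

Work in the base theory, allowing sentences to contain constants for arbitrary objects. The \emph{size} of a sentence is the G\"odel number of the string obtained by replacing all its constants with one fixed symbol. A \emph{derivation} is a set $D$ of pairs $(s,\xi)$, where $s$ is a sentence and $\xi$ is an ordinal at least the size of $s$, such that each pair satisfies one of the following. Here ``earlier'' means occurring in $D$ with an ordinal below $\xi$.
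\begin{enumerate}
\item[(i)] $s$ results from substituting constants for the free variables of a theorem of $T$ that appears within $k$ steps of a fixed computable enumeration, for some natural number $k\leq\xi$.
\item[(ii)] $s$ is a true $\Sigma_m$ or $\Pi_m$ sentence.
\item[(iii)] Some sentences $s'$ and $s'\to s$ are earlier.
\item[(iv)] $s$ is $\forall x\in a\,\theta(x)$, and $\theta(b)$ is earlier for every $b\in a$.
\end{enumerate}
Being a derivation is a $\Delta_{m+1}$ property. Write $\vdash_\xi s$ if some derivation contains $(s,\eta)$ for some $\eta\leq\xi$. This is a $\Sigma_{m+1}$ relation without parameters. A union of derivations is a derivation. So by collection and $\Delta_{m+1}$-separation, if $\vdash_\xi\theta(b)$ for all $b\in a$, then a single derivation witnesses this.

Now view a model $M$ of the base theory from outside. A sentence is \emph{well derivable in $M$} if $M$ satisfies $\vdash_\xi s$ for some $\xi$ in the well-founded part of its ordinals. Such a sentence has standard size, so it is an actual sentence with parameters from $M$. By (i) and (iii), the well-derivable sentences include $T$ and are closed under first-order consequence.

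\begin{lemma}\label{complete}
Let $M$ be a model of the base theory, and let $\chi$ be a sentence with parameters from $M$.
\begin{enumerate}
\item If $M\models T$, then every sentence well derivable in $M$ is true in $M$.
\item If $M$ is countable and $\neg\chi$ is not well derivable in $M$, then $M$ has a countable covering $\Sigma_m$-elementary end extension satisfying $T+\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows by external induction on $\xi$. The number $k$ in rule (i) is standard, so only actual theorems of $T$ are used.

For (2), add a constant $c$. Let $\Gamma$ consist of the sentences $\theta(c)$ such that $\forall z\,(t\subseteq z\to\theta(z))$ is well derivable for some $t\in M$. Then $\Gamma$ is closed under first-order consequence and does not contain $\neg\chi$. It contains $T$, the $\Sigma_m$ and $\Pi_m$ diagrams of $M$, and $a\in c$ for each $a\in M$.

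I claim that if $\theta(b,c)\in\Gamma$ for every $b\in^Ma$, then $\forall x\in a\,\theta(x,c)$ is in $\Gamma$. By collection, there is an ordinal $\xi$ such that $M$ satisfies
\[
\forall b\in a\ \exists t\ \bigl[\ \vdash_\xi\forall z\,(t\subseteq z\to\theta(b,z))\ \bigr].
\]
This is a $\Sigma_{m+1}$ property of $\xi$, so there is a least such $\xi$. Every ill-founded ordinal has the property, and there is no least ill-founded ordinal. Hence the least $\xi$ is well-founded.

By collection again, there is one $t$ that includes a suitable $t_b$ for each $b\in a$. The sentence $t_b\subseteq t$ is available by (ii). Using one fixed theorem of $T$ and rule (iii), we obtain $\vdash_{\xi+k}\forall z\,(t\subseteq z\to\theta(b,z))$ for a standard $k$ independent of $b$. Rule (iv) now proves the claim.

It follows that $\Gamma+\chi$ locally omits each type $\{x\in a\}\cup\{x\neq b:b\in^Ma\}$. Indeed, if $\theta(x,c)$ implies this type over $\Gamma+\chi$, then $\chi\to\neg\theta(b,c)$ is in $\Gamma$ for all $b\in^Ma$. By the claim, $\theta$ is then inconsistent with $\Gamma+\chi$. A countable model of $\Gamma+\chi$ omitting all these types is the desired extension.
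\end{proof}

In particular, a countable model of $T$ has a covering $\Sigma_m$-elementary end extension satisfying $T$. By passing to it first, one can make any of the extensions below covering. From now on, $\varphi!(x)$ abbreviates $\forall z\,(\varphi(z)\leftrightarrow z=x)$, the assertion that $\varphi$ defines $x$.

\section{Pointwise-definable end extensions in arithmetic}

In this section $T$ is $\IS_{m+1}$. The first step is to make one more element definable without disturbing finitely many earlier definitions.

\begin{lemma}\label{flexarith}
Let $M\models T$ be countable. Suppose that $M\models p(\bar a)$, where $p(\bar y)$ is $\bigwedge_{i<l}\psi_i!(y_i)$ and each $\psi_i$ is $\Sigma_{m+2}$. There is a $\Sigma_{m+2}$ formula $\varphi$ such that, for every $b\in M$, some countable $\Sigma_m$-elementary end extension of $M$ satisfies $T+p(\bar a)+\varphi!(b)$.
\end{lemma}

\begin{proof}
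Let $R(\xi,x,\bar y)$ be the $\Sigma_{m+1}$ assertion
\[
\vdash_\xi\neg\bigl(p(\bar y)\wedge\varphi!(x)\bigr),
\]
in which $x$ and $\bar y$ are named by constants. By the fixed-point lemma, let $\varphi(x)$ say that there are $\bar y$ and $\xi$ such that $\bigwedge_i\psi_i(y_i)$ holds and $(\xi,x)$ is the lexically least pair with $R(\xi,x,\bar y)$. This is a $\Sigma_{m+2}$ formula.

If the conclusion fails for $b$, then Lemma \ref{complete}(2) gives $R(\xi,b,\bar a)$ for a well-founded $\xi$. By the $\Sigma_{m+1}$ least number principle, there is a least pair $(\xi_0,b_0)$ with $R(\xi_0,b_0,\bar a)$. Thus $M\models p(\bar a)\wedge\varphi!(b_0)$. But the negation of this sentence is well derivable, since $\xi_0\leq\xi$. This contradicts Lemma \ref{complete}(1).
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}(1)]
Fix a countable $M\models T$. Call a countable $\Sigma_m$-elementary end extension of $M$ satisfying $T$ a \emph{candidate}. A \emph{condition} is a finite set of sentences $\psi!(a)$, with $\psi\in\Sigma_{m+2}$ and $a\in M$, that holds in some candidate.

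Build conditions $\varnothing=p_0\subseteq p_1\subseteq\cdots$ meeting two kinds of requirement. For each $b\in M$, add a sentence $\varphi!(b)$. This is possible by Lemma \ref{flexarith}, applied to a candidate satisfying the current condition. For each $\Sigma_{m+2}$ formula $\psi$, devote a stage to adding $\psi!(b)$ for some $b\in M$, provided this can be done so as to yield a condition.

By compactness, there is a model $N^*$ of $\bigcup_kp_k$ together with all sentences, with parameters from $M$, that hold in every candidate. Then $M\prec_{\Sigma_m}N^*\models T$. Let $N$ consist of the elements that are $\Sigma_{m+2}$-definable in $N^*$ without parameters, so that $M\subseteq N$. In any model of $\IS_{m+1}$, these elements form a $\Sigma_{m+2}$-elementary substructure \cite{PK}, \cite[\S IV.1]{HP}. Hence $M\prec_{\Sigma_m}N$, and every element of $N$ is $\Sigma_{m+2}$-definable in $N$. Also $N\models T$, since $T$ has $\Pi_{m+3}$ axioms.

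To see that $N$ end extends $M$, suppose that $\psi\in\Sigma_{m+2}$ defines in $N^*$ an element $c<d$, where $d\in M$. Let $k$ be the stage devoted to $\psi$. The sentence $\bigwedge p_k\wedge\exists x<d\ \psi!(x)$ holds in $N^*$, and therefore in some candidate. There the witness belongs to $M$. So a sentence $\psi!(b)$ was added at stage $k$, and $c=b\in M$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}(2)]
No nonstandard model of $\IS_{m+1}$ consists of $\Sigma_{m+1}$-definable elements, since by \cite{PK} it would violate $\BS_{m+1}$.

Next, suppose that $N\models\IS_{m+1}$ is a proper $\Sigma_{m+1}$-elementary end extension of $M$. If $M\models\forall x<a\,\exists y\,\pi$ with $\pi\in\Pi_{m+1}$, then every new $b$ satisfies $\forall x<a\,\exists y<b\,\pi$ in $N$. The least such $b$ is therefore old, and so $M\models\BS_{m+2}$. A countable recursively saturated model of $\IS_{m+1}+\neg\BS_{m+2}$ thus has no such proper extension, and it is not itself pointwise definable.

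Finally, let $B$ be $\BS_{m+1}+\exp$. Kossak proved that every countable model of $B+\neg\IS_{m+1}$ has nontrivial automorphisms \cite{Kossak}; see also \cite[\S2]{FKWY}, taking the predicate there to be $0^{(m)}$. So a pointwise-definable model of $B$ satisfies $\IS_{m+1}$, which proves $\mathrm{Con}(B)$ \cite[\S\S I.4, IV.4]{HP}. It therefore cannot end extend a model of $B+\neg\mathrm{Con}(B)$.
\end{proof}

\section{The flexible definition of an ordinal}

With the full foundation scheme, the same idea preserves an arbitrary assertion, even one about undefinable parameters.

\begin{lemma}\label{flex}
Let $T\supseteq\KP_m$ be c.e. For every formula $\psi(x,\bar y)$ there is a formula $\varphi(x)$ with the following property. If $M\models T$ is countable, $\alpha$ is an ordinal of $M$, and $M\models\psi(\alpha,\bar a)$, then $M$ has a countable $\Sigma_m$-elementary end extension satisfying $T+\psi(\alpha,\bar a)+\varphi!(\alpha)$.
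\end{lemma}

\begin{proof}
For ordinals $\xi$ and $x$, let $R(\xi,x)$ say
\[
\exists\bar y\ \bigl[\ \psi(x,\bar y)\ \text{ and }\ \vdash_\xi\neg\bigl(\psi(x,\bar y)\wedge\varphi!(x)\bigr)\ \bigr].
\]
By the fixed-point lemma, let $\varphi(x)$ say that $x$ is the second coordinate of the lexically least pair satisfying $R$.

If there is no extension as required, then by Lemma \ref{complete}(2) we have $R(\xi,\alpha)$ in $M$ for a well-founded $\xi$. By foundation there is a least pair $(\xi_0,\alpha_0)$ satisfying $R$, say with witnesses $\bar a_0$. Then $\psi(\alpha_0,\bar a_0)\wedge\varphi!(\alpha_0)$ is true in $M$ and its negation is well derivable. This contradicts Lemma \ref{complete}(1).
\end{proof}

Given a countable $M\models T$, let $X$ be the set of complete theories of structures $(N,a,c_i)_{a\in M,\,i<\omega}$, where $N\models T$ is a $\Sigma_m$-elementary end extension of $M$ and the $c_i$ enumerate $N$. Each sentence determines a basic open subset of $X$. A complete consistent theory belongs to $X$ exactly when it contains $T$ and the $\Sigma_m$ and $\Pi_m$ diagrams of $M$, witnesses each of its existential sentences by some $c_i$, and contains $c_i=b$ for some $b\in^Ma$ whenever it contains $c_i\in a$. So $X$ is a $G_\delta$ subset of Cantor space. It is nonempty, since we may take $N=M$. The word \emph{comeager} in the main theorems refers to this Polish space.

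\begin{theorem}[Main Theorem \ref{main2}(2)]\label{paris}
If $T\supseteq\KP_m$ is c.e.\ and $M\models T$ is countable, then the Paris models are comeager in $X$.
\end{theorem}

\begin{proof}
Let $D_i$ be the open set of theories containing either ``$c_i$ is not an ordinal'' or a sentence $\varphi!(c_i)$ with $\varphi$ parameter-free. The intersection of the $D_i$ consists of the Paris models, so it suffices to show that each $D_i$ is dense.

Consider a nonempty basic open set, given by a sentence $\psi(c_i,\bar c,\bar a)$ true in an extension $N$. If $c_i$ is not an ordinal in $N$, we are done. Otherwise, apply Lemma \ref{flex} to $N$. Enumerate the resulting model, keeping the values of $c_i$ and $\bar c$. Its theory lies in $D_i$ and in the given open set.
\end{proof}

These two proofs apply verbatim to extensions of $\PA$, where every element counts as an ordinal. This proves Main Theorem \ref{main1}(3).

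\section{Models that enumerate themselves}

To go beyond the ordinals, I use the definable enumerations of Glazer and Meadows \cite{GM}. The existence of models as in clause (1) below is their result. The application also requires the control of ordinals in clause (2), so I give a complete proof.

\begin{lemma}\label{enumeration}
For every $n$ there is a formula $e_n(i,x)$ such that, for every model $M$ of $\KP+\Inf+\AC$, there is a model $K$ of the same theory with these properties.
\begin{enumerate}
\item In $K$, the formula $e_n$ defines a function from $\omega$ onto the universe.
\item There is an order embedding $r$ of the ordinals of $K$ into those of $M$ such that $K\models\theta(\alpha)$ if and only if $M\models\theta(r(\alpha))$, for every $\Sigma_n$ formula $\theta$. In particular, $K$ and $M$ satisfy the same $\Sigma_n$ sentences.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C(x,R,\alpha)$ say that there is a bijection $g$ from an ordinal onto a transitive set with $g(\alpha)=x$ and $R=\{(\xi,\eta):g(\xi)\in g(\eta)\}$. By $\AC$, every $x$ has such a code $(R,\alpha)$, and the code determines $x$.

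The theory $\KP+\Inf+\AC$ is axiomatized by one sentence together with the foundation scheme. Let $F$ be a finite set of formulas, closed under subformulas, that contains this sentence, the universal $\Sigma_n$ formula, $C$, the atomic formulas, and the formulas expressing ``$x$ is an ordinal,'' $x\in\omega$, $x=\varnothing$, $y=x\cup\{x\}$, $y=\rank(x)$ and $(x,y)\in z$.

\emph{The construction.} Work in $M$. The \emph{pattern} of a finite sequence $s$ consists of a natural number followed by the ranks of the entries of $s$. The natural number codes a table recording which formulas of $F$ hold of which tuples of entries. Order the patterns of each length lexically. By foundation, each nonempty definable class of them has a least member.

A \emph{task} is a formula $\exists y\,\theta(y,\bar x)$ of $F$ together with a tuple $\bar\imath$ of natural numbers. Schedule all tasks primitive recursively, allowing idle stages, so that the task at stage $k$ mentions only numbers below $k$. Let $P_0$ be the pattern of the empty sequence. Let $P_{k+1}$ be the least pattern of a sequence $s$ of length $k+1$ such that $s\restriction k$ has pattern $P_k$ and, for the current task,
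\[
\exists y\,\theta(y,s_{\bar\imath})\ \to\ \theta(s_k,s_{\bar\imath}).
\]
Any sequence with pattern $P_k$ can be extended to such an $s$. By induction, $k\mapsto P_k$ is thus a class function on $\omega$, definable without parameters.

The tables cohere. Let $K$ consist of the numbers $i\in\omega^M$, modulo the equality declared by the tables, with the declared membership relation. Write $[i]$ for the class of $i$. Since each $P_k$ is realized and each task is handled, induction on formulas shows that the tables give the truth values in $K$ of all formulas of $F$.

Let $r([i])$ be the rank that the patterns assign to entry $i$. Then $r$ increases along $\in^K$. Since $K$ and $r$ are definable in $M$, it follows that $K$ satisfies the foundation scheme. Hence $K\models\KP+\Inf+\AC$.

If $[i]$ is an ordinal of $K$, then entry $i$ of any sequence with pattern $P_k$, $k>i$, is the ordinal $r([i])$. So on ordinals, $r$ preserves all formulas of $F$ and their negations. By induction in $M$, it maps $\omega^K$ isomorphically onto $\omega^M$. The universal $\Sigma_n$ formula now gives (2). Note also that $r(x)=r(\rank^K(x))$. From here on, identify the ordinals of $K$ with their images under $r$.

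\emph{The construction repeated in $K$.} Induction in $M$ applies to assertions about the interpreted structure $K$. It shows that the finite sequences of $K$ are exactly the $\langle[j_0],\dots,[j_{l-1}]\rangle$, where $j$ is a finite sequence of numbers in $M$. The pattern of this sequence in $K$ is the pattern in $M$ of $\langle s_{j_0},\dots,s_{j_{l-1}}\rangle$, where $s$ realizes a sufficiently long $P_k$. Thus every pattern realized in $K$ is realized in $M$, and $P_k$ is realized in $K$ by $\langle[0],\dots,[k-1]\rangle$.

Suppose that the construction, when run in $K$, has reached $P_k$. The options of $K$ at the next step are among the options of $M$, and they include the least of those. So $K$ also chooses $P_{k+1}$. By induction in $M$, the two constructions agree at every stage. Therefore $K$ defines, without parameters, its own tables and the map $i\mapsto\rank([i])$.

\emph{The enumeration.} It remains to define $i\mapsto[i]$ in $K$. If the tables declare $i$ to be an ordinal, then $[i]=\rank([i])$. If $[j]$ is a set of pairs of ordinals, then its members are the pairs $([u],[v])$ for which the tables declare that $u$ and $v$ are ordinals and $(u,v)\in j$. So $[j]$ is uniformly definable from $j$. For arbitrary $i$, take $j$ and $l$ such that the tables declare $C(i,j,l)$. Then $[i]$ is the unique $x$ with $C(x,[j],[l])$. This definition is $e_n$, and it depends only on $F$.
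\end{proof}

\section{Pointwise-definable end extensions in set theory}

The model $K$ need not extend $M$. Its use is that any obstruction to extending $M$ would be inherited by $K$.

\begin{theorem}[Main Theorem \ref{main2}(3)]\label{bounded}
Suppose that $T\supseteq\KP_m$ is axiomatized by $\KP+\AC$ and a c.e.\ set of $\Sigma_n$ sentences. Then every countable $M\models T$ has a pointwise-definable $\Sigma_m$-elementary end extension satisfying $T$.
\end{theorem}

\begin{proof}
In $\KP+\neg\Inf$, the Ackermann coding maps the ordinals onto the universe. So if $M\models\neg\Inf$, it suffices to apply Theorem \ref{paris} to $T+\neg\Inf$.

Assume $M\models\Inf$, and increase $n$ so that $n\geq m+2$. Let $T^*$ be $T+\Inf$ together with the assertion that $e_n$ defines a function from $\omega$ onto the universe. Every Paris model of $T^*$ is pointwise definable. By Theorem \ref{paris}, it therefore suffices to find one countable $\Sigma_m$-elementary end extension of $M$ satisfying $T^*$.

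Suppose there is none, and consider derivations from $T^*$. By Lemma \ref{complete}(2), a contradiction $\bot$ is well derivable in $M$. Let $\mu(\xi)$ say that $\xi$ is the least ordinal with $\vdash_\xi\bot$. Then $\mu$ defines a well-founded ordinal $\lambda$ of $M$. Both $\mu(\xi)$ and $\exists\xi\,\mu(\xi)$ are $\Sigma_{m+2}$.

Take $K$ and $r$ from Lemma \ref{enumeration}. Then $K\models T^*$, and $K\models\mu(\alpha)$ for some $\alpha$. We have $r(\alpha)=\lambda$, so $\alpha$ is well-founded. Thus $\bot$ is well derivable in a model of $T^*$, contrary to Lemma \ref{complete}(1).
\end{proof}

\begin{theorem}[Main Theorem \ref{main2}(1)]
Every countable $M\models\KP$ has a pointwise-definable end extension satisfying $\KP+\AC$.
\end{theorem}

\begin{proof}
By Theorem \ref{bounded} with $m=0$, it suffices to find a countable end extension satisfying $\KP+\AC$. If infinity fails, $M$ itself will do. Otherwise, let $M_1\models\KP$ be a countable covering end extension, and let $t\in M_1$ be a transitive set covering $M$.

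Force over $M_1$ with the finite injective sequences from $t$, meeting all dense classes definable with parameters. This adds a bijection $g\colon\omega\to t$. The end extension $M_1[g]$ satisfies $\KP$ by the usual argument; see \cite[\S2]{GM}. Namely, forcing for $\Delta_0$ formulas is $\Delta_1$, which gives $\Delta_0$-separation and allows names for witnesses to be collected, and foundation follows by choosing names of least rank.

Let $x=\{(i,j):g(i)\in g(j)\}$. The inner model $L[x]$ of $M_1[g]$ satisfies $\KP+\AC$. It contains $t$, which is computed from $x$ by an absolute recursion of length $\rank(t)$. So it end extends $M$.
\end{proof}

Slightly above $\KP$, one recovers the resurrection of inner-model theories that Hamkins and Williams \cite{HWilliams} proved for $\ZF$. As with Barwise's theorem \cite{Barwise71}, the reason is L\'evy--Shoenfield absoluteness.

\begin{theorem}\label{resurrection}
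Let $M$ be a countable model of $\KP$ with arbitrarily large admissible ordinals, and let $H$ consist of the sets that are hereditarily countable in $L^M$. If a c.e.\ theory $T\supseteq\KP$ holds in $H$ or in some end extension of $H$, such as an inner model of $M$, then $M$ has an end extension to a Paris model of $T$.
\end{theorem}

\begin{proof}
Take $m=0$, and let $\rho(\xi)$ be the $\Sigma_1$ formula $\vdash_\xi\bot$. If the conclusion fails, then Theorem \ref{paris} and Lemma \ref{complete}(2) give a well-founded $\lambda$ with $M\models\rho(\lambda)$.

Work in $M$. Choose a transitive set $t$ with $\lambda\in t$ and $t\models\rho(\lambda)$, and let $\beta=\rank(t)$. Consider Henkin constructions, on constants $c_0,c_1,\dots$, of an extensional structure in which $c_0$ is an ordinal satisfying $\rho$. Let $U$ be the tree of their finite initial parts, each equipped with an assignment of ordinals below $\beta$ to its constants that increases along membership and sends $c_0$ to $\lambda$. Then $U\in L$. The nodes realized in $t$, with the true ranks assigned, form a subtree without terminal nodes. So the root of $U$ has no ordinal rank.

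Take an admissible $L_\gamma$ containing $U$. By collection in $L_\gamma$, a node whose immediate successors all have rank below $\gamma$ itself has rank below $\gamma$. The remaining nodes thus form a nonempty subtree in $L$ without terminal nodes. Its leftmost branch describes a countable ranked structure in $L$. The transitive collapse of this structure belongs to $H$ and satisfies $\rho(\lambda')$ for some $\lambda'\leq\lambda$.

Consequently $\bot$ is well derivable in any model of $T$ end extending $H$, contrary to Lemma \ref{complete}(1).
\end{proof}

A model of $\ZF^-$ has arbitrarily large admissible ordinals, by reflection in $L$, and its $L$ satisfies $\ZF^-+V=L$. Paris models of this theory are pointwise definable. This proves the first half of Main Theorem \ref{main2}(4).

\section{The hypotheses are needed}

The admissible ordinals cannot be omitted from Theorem \ref{resurrection}.

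\begin{theorem}
Some countable model of $\KP$ has no end extension satisfying $\KP+V=L$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the $\Sigma_1$ sentence asserting that $\omega$ exists and that there is an $\omega$-model of $\KP+\Inf$ with domain $\omega$. By the second incompleteness theorem, there is a countable model of $\KP+\sigma+\neg\mathrm{Con}(\KP+\sigma)$. Both additional sentences persist to end extensions. So it suffices to prove $\mathrm{Con}(\KP+\sigma)$ in $\KP+V=L+\sigma$. Work in that theory, and let $B$ witness $\sigma$.

\emph{There is a countable admissible set $A$ containing $\omega$.} If $\xi$ is the order type of an ordinal $b$ of $B$, then $L_\xi\cong L_b^B$, by induction. This cannot happen for every $\xi$, since every real would then be represented in the countable model $B$. Let $\alpha$ be the least exception. It is a limit ordinal above $\omega$, and we may identify $A=L_\alpha$ with a transitive part of $B$.

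Now use Ville's argument. Suppose that $A\models\forall x\in a\,\exists y\,\delta$, with $\delta\in\Delta_0$. In $B$ there is a least ordinal $b$ such that $\forall x\in a\,\exists y\in L_b\,\delta$. Every ordinal of $B$ outside $A$ has this property, and there is no least such ordinal outside $A$, by the choice of $\alpha$. So $b\in A$, and $A$ is admissible.

\emph{Some admissible set satisfies $\sigma$.} This is a form of Gandy's basis theorem. I give the argument, in the style of Ressayre \cite{Ressayre}, to show that it uses only recursions on countable sets and is thus available in our theory.

Consider the propositional formulas in $A$ built from countably many letters by $\neg$ and $\bigvee$. There is such a formula $\Phi$ whose satisfying valuations code the witnesses to $\sigma$, each together with an isomorphism of its natural numbers with $\omega$. Generate the \emph{refutable} sets $\Gamma\in A$ of formulas by the following rules. A set $\Gamma$ is refutable if
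\begin{itemize}
\item it contains $\phi$ together with $\neg\phi$, or together with some $\neg\bigvee Z$ where $\phi\in Z$;
\item it has a refutable subset;
\item both $\Gamma\cup\{\phi\}$ and $\Gamma\cup\{\neg\phi\}$ are refutable, for some $\phi$; or
\item it contains $\bigvee Z$, and $\Gamma\cup\{\phi\}$ is refutable for every $\phi\in Z$.
\end{itemize}
As in Section \ref{provability}, collection shows that refutability is witnessed by ranked derivations in $A$, so it is $\Sigma_1$ over $A$. Refutable sets are unsatisfiable. Call a class of formulas that is $\Sigma_1$ over $A$, with parameters, \emph{consistent} if it has no refutable subset.

Build an increasing $\omega$-sequence of consistent classes, starting with $\{\Phi\}$. Devote a stage to each uniformly $\Sigma_1$ family of classes $(q_i)_{i\in I}$ with $I\in A$. At that stage, add some $q_i$ if this can be done consistently. Let $G$ be the union. By the last two rules and collection, an addition is always possible for the family consisting of $\{\phi\}$ and $\{\neg\phi\}$, and for the family consisting of $\{\neg\bigvee Z\}$ and the sets $\{\bigvee Z,\phi\}$ with $\phi\in Z$. It follows that $G$ is the set of formulas true under a valuation.

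A \emph{name} is, recursively, a set $\tau\in A$ of pairs $(\pi,\phi)$, with $\pi$ a name and $\phi$ a formula. Its value is $\tau^G=\{\pi^G:(\pi,\phi)\in\tau,\ \phi\in G\}$. For $\delta\in\Delta_0$, the usual recursion for Boolean values gives a $\Sigma_1$ assignment of formulas $\bv{\delta(\bar\tau)}$ that belong to $G$ exactly when $\delta(\bar\tau^G)$ holds. The usual names then show that the transitive set $A[G]$ of values includes $A$, contains the valuation, and satisfies pairing, union and $\Delta_0$-separation.

For collection, suppose that $A[G]\models\forall x\in\tau^G\,\exists y\,\delta(x,y)$. For $i=(\pi,\phi)\in\tau$, put
\[
q_i=\{\phi\}\cup\{\neg\bv{\delta(\pi,\nu)}:\nu\text{ is a name}\}.
\]
No $q_i$ is included in $G$. So each was inconsistent with the current class at the stage devoted to this family. By collection in $A$, one set $Y$ of names $\nu$ suffices for all these refutations. Since $G$ has no refutable subset, the values of the names in $Y$ supply all the required witnesses, and they form a set in $A[G]$. Thus $A[G]\models\KP+\sigma$.
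\end{proof}

This completes Main Theorem \ref{main2}. Next I show that choice cannot be dropped from Theorem \ref{bounded}.

\begin{theorem}
If $\ZF$ is consistent, then there are a countable $M\models\ZF$ and a c.e.\ set $S$ of sentences of bounded complexity true in $M$ such that no end extension of $M$ satisfying $\KP+S$ is pointwise definable.
\end{theorem}

\begin{proof}
In $\ZF$, consider finite sequences $s,t$ of equal length from $V_\alpha$. Let $s\sim_0^\alpha t$ mean that $s_i\mapsto t_i$ is a rank-preserving partial $\in$-isomorphism. Let $s\sim_{k+1}^\alpha t$ mean that $s\sim_0^\alpha t$, that for every $x\in V_\alpha$ there is $y\in V_\alpha$ with $s^\frown x\sim_k^\alpha t^\frown y$, and conversely. Write $s\sim_kt$ if $s\sim_k^\alpha t$ for unboundedly many $\alpha$.

The possible responses to $x$ all have the rank of $x$, so one response works for unboundedly many $\alpha$. Hence $\ZF$ proves the single sentence saying that the relations $\sim_k$ consist of partial isomorphisms and have the back-and-forth property, from $k+1$ to $k$, over the whole universe. Let $S$ consist of this sentence and, for each standard $k$, the assertion that $\langle a\rangle\sim_k\langle b\rangle$ for some $a\neq b$.

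Cohen \cite{Cohen} constructed a model $M$ of $\ZF$ with an automorphism $j$ of order two. We may take it to be countable and $\omega$-nonstandard. Having finite order, $j$ fixes every ordinal. By external induction on $k$, we have $s\sim_k^\alpha j(s)$ for all standard $k$ and all $s$ from $V_\alpha$. So $M\models S$.

In an end extension satisfying $\KP+S$, overspill gives $a\neq b$ with $\langle a\rangle\sim_k\langle b\rangle$ for a nonstandard $k$. By the back-and-forth property, $a$ and $b$ satisfy the same formulas.
\end{proof}

The remaining hypotheses are needed for known reasons. The bound on complexity in Theorem \ref{bounded} cannot be removed, since $\ZFC+V\neq\HOD$ has no pointwise-definable model. Nor can $T$ be arbitrary in Theorem \ref{paris}. If $M$ is recursively saturated and $T$ is its complete theory, then a natural number of $M$ codes $T$. By Tarski's theorem, this number is undefinable in every end extension satisfying $T$.

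Finally, for $m\geq1$, one cannot weaken $\Sigma_{m+1}$-collection to $\Sigma_m$-collection in either theorem. The argument is that of \cite[\S3]{McKenzie}. Let $T$ be $\KP_{m-1}+\Inf+V=L$, and let $M$ be a countable proper elementary extension of the least transitive model of $T$. Then $M$ is not pointwise definable and fails $\Sigma_{m+1}$-collection. Suppose that $N\models T$ is a proper $\Sigma_m$-elementary end extension. If there is a least new ordinal $\gamma$, then $M=L_\gamma^N$. So $N$ has a transitive model of the sentence axiomatizing $T$ over foundation, a $\Sigma_1$ fact that is false in $M$. Otherwise, given $M\models\forall x\in a\,\exists y\,\pi$ with $\pi\in\Pi_m$, the least $\gamma$ such that $N\models\forall x\in a\,\exists y\in L_\gamma\,\pi$ is old. Then $M$ satisfies $\Sigma_{m+1}$-collection, again a contradiction.

\section{Application to second-order arithmetic}

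Since power set is no longer required, the results apply to full second-order arithmetic $\mathrm Z_2$.

\begin{corollary}
Every countable model of $\mathrm Z_2$ extends to a model of $\mathrm Z_2$ with the same first-order part in which every number and every set is definable without parameters.
\end{corollary}

\begin{proof}
I use the following facts from \cite[\S\S VII.3--VII.6]{Simpson}. The sets coded by well-founded trees in a model of $\mathrm Z_2$ form a model $M$ of $\KP$ with arbitrarily large admissible ordinals and with the same numbers and reals. The hereditarily countable sets of $L^M$ satisfy the theory $T$ consisting of $\ZF^-+V=L$ and ``every set is countable.'' Any model of $T$ is bi-interpretable, without parameters, with its own second-order arithmetic, which satisfies $\mathrm Z_2$.

By Theorem \ref{resurrection}, $M$ has a pointwise-definable end extension $N\models T$. As an end extension, $N$ has the same natural numbers as $M$. Its second-order arithmetic is the required model.
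\end{proof}

\section{Philosophical discussion}

One might try to save the math tea argument by regarding pointwise-definable models as rare and contrived. Theorem \ref{paris} counts against this, at least in the sense of category. Above any countable model of $\ZFC+V=\HOD$, the end extensions satisfying that theory and containing an undefinable object form a meager set.

Theorem \ref{bounded} shows, moreover, that no single assertion about a countable model of $\ZFC$ can guarantee the existence of undefinable objects. Even $V\neq\HOD$, accompanied by any finite part of $\ZFC$, survives into a pointwise-definable end extension. To get from that assertion to an undefinable set, one must use axioms of unbounded complexity.

\end{document}
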